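\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\M}{\mathscr M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\MCov}{\operatorname{MCov}}
\newcommand{\SBM}{\mathrm{SBM}}
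\newcommand{\gSBM}{\mathrm{gSBM}}
\newcommand{\eps}{\varepsilon}

\title{Geometric stretched Brownian motion for several assets\\ and under optimal integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beiglb\"ock--Pammer--Riess and Backhoff--Loeper--Ob\l\'oj constructed the geometric stretched Brownian motion of a single asset by a change of numeraire, for terminal laws $\nu$ with a finite moment of order $-1$. We construct it for any number of assets. There is a unique optimizer for every initial law if and only if $\nu$ integrates $\sqrt{\log^+(1/y_i)}$ for each asset $i$. For one asset and a given pair of marginals, there is a unique optimizer if and only if the value is finite. For two or more assets we show that a finite value need not be attained. Our existence and uniqueness theorem allows the returns to be replaced by increments with any invertible $C^2$ state-dependent weight. It rests on a pathwise uniqueness argument which needs neither duality nor PDE theory.
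\end{abstract}

\section{Overview}

Among the martingales with initial law $\mu$ and terminal law $\nu$, stretched Brownian motion (SBM) is the one which has the largest covariance with a Brownian motion \cite{BBHK}. For positive prices one would rather maximize the covariance of the returns. The solution of this second problem is the geometric stretched Brownian motion (gSBM) of Beiglb\"ock--Pammer--Riess \cite{BPR} and Backhoff--Loeper--Ob\l\'oj \cite{BLO}. They show that for a single asset the change of numeraire (CN-transformation) of Campi--Laachir--Martini \cite{CLM} converts the geometric problem into the arithmetic one. This gives existence and uniqueness of gSBM when $\int y^{-1}\,d\nu<\infty$, see \cite[Theorem 2.1]{BPR}.

On the arithmetic side, the second moment assumption has since been lowered to moments of order $p>1$ by Hasenbichler--Joseph--Loeper--Ob\l\'oj--Pammer \cite{HJLOP}. After the CN-transformation this corresponds to $\int y^{-\eps}\,d\nu<\infty$ for some $\eps>0$. Acciaio--Marini \cite{AM} solve the one-dimensional Bass fixed point equation for irreducible pairs with first moments only. These arguments use that the arithmetic cost does not depend on the state. For several assets, or for a CEV reference model, the dependence on the state survives the CN-transformation.

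For state-dependent costs, existence and duality under coercivity assumptions go back to \cite{TT,HT}. Marini \cite{Ma} approximates a related volatility matching problem by discrete-time problems. For partial marginal constraints, Chassagneux--Cr\'epey--Loeper--Ruelland \cite{CCLR} obtain uniqueness from regularity of the associated PDE. We know of no earlier result giving uniqueness in law of gSBM for more than one asset.

\medskip

In Section \ref{sec:W} we treat a general state-dependent weight in any dimension. We prove that there is at most one optimizer when the value is finite, that it is a strong solution and Markov, and we give conditions for existence. No irreducibility is needed. We also describe the convex gradient structure of the optimizer and its behaviour under the CN-transformation.

In Section \ref{sec:g} we specialize to gSBM. We find the optimal integrability condition for any number of assets. For one asset we remove the moment assumption from \cite[Theorem 2.1]{BPR} altogether.

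In Section \ref{sec:ex} we show that the one-dimensional statement fails in every higher dimension: already for two assets and bounded marginals, the value can be finite and not attained.

\subsection{Martingale transport with a weight}\label{sec:setting}

Throughout, $D\subseteq\R^d$ is open and convex, and the \emph{weight} $W:D\to GL_d(\R)$ is of class $C^2$. The marginals $\mu,\nu$ belong to the set $\cP_1(D)$ of probabilities on $D$ with finite first moment, and they are in convex order, $\mu\le_c\nu$. We write $b(\nu)$ for the barycenter, $\nu(f)=\int f\,d\nu$, and $\M_{\{0,1\}}(\mu,\nu)$ for the set of martingale couplings, which is non-empty by Strassen's theorem. Matrices carry the Hilbert--Schmidt norm.

Let $\M(\mu,\nu)$ consist of the continuous martingales $(X_t)_{t\in[0,1]}$, on any filtered space satisfying the usual conditions, with $X_0\sim\mu$, $X_1\sim\nu$ and $d\langle X\rangle_t=a_t\,dt$. We put
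\[
\ell_t(X):=\tr\Big(\big(W(X_t)a_tW(X_t)^\top\big)^{1/2}\Big),\qquad
\rho(X):=\int_0^1\ell_t(X)\,dt,\qquad R(X):=\E[\rho(X)].
\]
The \emph{reward} $R(X)\in[0,\infty]$ depends only on the law of $X$. Our problem is
\begin{equation}\label{eq:V}
V(\mu,\nu)=V^W(\mu,\nu):=\sup\{R(X):X\in\M(\mu,\nu)\}.
\end{equation}
Optimizers are counted up to equality in law.

If $B$ is a $d$-dimensional Brownian motion and $d\langle X,B\rangle_t=\sigma_t\,dt$, then $\sigma\sigma^\top\le a$, and hence
\begin{equation}\label{eq:trace}
\tr(W(X_t)\sigma_t)\le\ell_t(X).
\end{equation}
We call $B$ \emph{aligned} with $X$ if $dX=\sigma\,dB$ and $W(X)\sigma$ is symmetric and positive semidefinite. In this case $\sigma=W^{-1}(WaW^\top)^{1/2}$ is a functional of $X$, and \eqref{eq:trace} is an equality. An aligned Brownian motion always exists on an extension of the space \cite[Section 3.4.A]{KS}. Thus \eqref{eq:V} is the problem of maximizing $\E\int_0^1\tr(W(X_t)\sigma_t)\,dt$ subject to $dX=\sigma\,dB$. The weight $W=I$ gives SBM. The weight $W(x)=1/x$ on $\R_{++}=(0,\infty)$ gives the gSBM of \cite{BPR,BLO}.

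We collect four elementary facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} \emph{Localization.} Choose $u_k\downarrow0$ with $\nu(\dist(\cdot,D^c)<u_k)\le2^{-k}$. Let
\[
\Phi(x):=|x|+\sum_k\big(1-\dist(x,D^c)/u_k\big)^+\quad\text{on }D,
\]
and $\Phi=\infty$ off $D$; for $D=\R^d$ omit the sum. Then $\Phi$ is convex and $\nu$-integrable, and the sets $K_m:=\{\Phi\le m\}$ are compact convex subsets of $D$. The maximal inequality for the submartingale $\Phi(X)$ shows that paths stay in $D$. Up to its exit from $K_m$, the expected quadratic variation of $X$ is at most $\operatorname{diam}(K_m)^2$. So for each $\eps>0$ there are $m,L$ such that
\begin{equation}\label{eq:tight}
\PP\Big(\sup_t\Phi(X_t)<m,\ \int_0^1\tr a_t\,dt<L\Big)\ge1-\eps\quad\text{for all }X\in\M(\mu,\nu).
\end{equation}

\item\label{F2} \emph{Realization of couplings.} Given $\pi\in\M_{\{0,1\}}(\mu,\nu)$, write $X_1$ as a function of $X_0$ and the endpoint of an independent Brownian motion, and take conditional expectations. By martingale representation this yields $X\in\M(\mu,\nu)$ with $(X_0,X_1)\sim\pi$. In particular $V(\mu,\nu)>0$ unless $\mu=\nu$.

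\item\label{F3} \emph{Concatenation.} Running $X$ at constant speed over a time interval of length $h$ multiplies its reward by $\sqrt h$. Hence $V(\mu,\nu)\ge\sqrt h\,V(\mu,\kappa)+\sqrt{1-h}\,V(\kappa,\nu)$ for $\mu\le_c\kappa\le_c\nu$. Optimizing over $h$ gives
\begin{equation}\label{eq:pyth}
V(\mu,\kappa)^2+V(\kappa,\nu)^2\le V(\mu,\nu)^2 .
\end{equation}

\item\label{F4} \emph{Jumps do not help.} Suppose a martingale is as in $\M(\mu,\nu)$, except for jumps at finitely many stopping times. We can run it in time $1-h$ and use the remaining time to perform the jumps continuously, as in \ref{F2}. Letting $h\to0$ shows that its continuous pieces have total reward at most $V(\mu,\nu)$.
\end{enumerate}

\section{Weighted stretched Brownian motion}\label{sec:W}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:main}
Let $\mu\le_c\nu$ in $\cP_1(D)$.
\begin{enumerate}[label=(\roman*)]
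\item If $V(\mu,\nu)<\infty$, then \eqref{eq:V} has at most one optimizer. An optimizer $X$ is a Markov process, and it is adapted to the filtration generated by $X_0$ and any aligned Brownian motion. If $V(\mu,\nu)=\infty$, there are infinitely many optimizers.
\item If $V(\delta_{b(\nu)},\nu)<\infty$, then $V(\mu,\nu)$ is finite and attained.
\item If $d=1$, then $V(\mu,\nu)$ is always attained.
\end{enumerate}
\end{theorem}

Thus, for $d=1$, there is a unique optimizer exactly when the value is finite. For general $d$, the hypothesis in (ii) is necessary and sufficient for there to be a unique optimizer for every $\mu\le_c\nu$. By Theorem \ref{thm:ex}, part (iii) fails for $d\ge2$.

The reason for uniqueness is the following. Drive two optimizers by the same Brownian motion, follow their midpoint up to a stopping time, and then split into the two original processes. A split of size $\Delta$ performed in time $h$ earns a reward of order $|\Delta|\sqrt h$, while the time it uses costs only $O(h)$. The net gain is of order $|\Delta|^2$. The loss caused by the variation of $W$ is of lower order and is absorbed by Gronwall's lemma.

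\subsection{Structure and CN-transformation}

Given its starting point, SBM is the gradient of a convex function of Brownian motion \cite{BBHK,BBST}. For a general weight, the role of Brownian motion is taken by the adjoint process of the stochastic maximum principle (cf.\ \cite{Bi}).

\begin{theorem}\label{thm:structure}
Let $V(\mu,\nu)<\infty$, let $X$ be optimal, and let $dX=\sigma\,dB$ with $B$ aligned. Define
\[
Z_t:=\int_0^tW(X_s)^\top dB_s+\int_0^tg_s\,ds,\qquad g_s:=\big(\tr(\partial_iW(X_s)\sigma_s)\big)_{i=1}^d .
\]
For $\mu$-a.e.\ $x$ and every $t\in[0,1]$ there is a convex function $u_{x,t}$ such that, conditionally on $X_0=x$, we have $X_t\in\partial u_{x,t}(Z_t)$ almost surely.
\end{theorem}

This is only a necessary condition, and we do not address when the potentials for different $x$ can be merged into one. For $d\ge2$, even a common potential does not imply optimality when $W=I$, as Beiglb\"ock--Hasenbichler--Pammer \cite{BHP} have shown.

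Now let $D=\R^d_{++}$ and take the first asset as numeraire. The map $T(x):=(1,x_2,\dots,x_d)/x_1$ is an involution of $D$. With $b_1:=\int x_1\,d\mu$, put $S(\mu):=T_\#(x_1\mu/b_1)$. For $X\in\M(\mu,\nu)$, let $S(X)$ denote the process $T(X)$ under $\hat\PP:=(X^1_1/b_1)\PP$. For $d=1$ this is the CN-transformation of \cite{CLM,BPR}.

\begin{proposition}\label{prop:CN}
Let $W^*(y):=y_1W(T(y))\,DT(y)$. Then
\[
V^W(\mu,\nu)=b_1V^{W^*}(S(\mu),S(\nu)),
\]
and $X$ is optimal on the left if and only if $S(X)$ is optimal on the right.
\end{proposition}

For $d=1$ and the CEV weight $W(x)=x^{-\beta}$ we get $|W^*(y)|=y^{-(1-\beta)}$. So $S$ exchanges the exponents $\beta$ and $1-\beta$. The correspondence between gSBM and SBM is the case $\beta=1$.

\subsection{Proofs}

We use the coupling of Yamada--Watanabe \cite{YW}, see also \cite[Section 5.3.D]{KS}. Suppose we are given countably many $X^n\in\M(\mu,\nu)$, each with an aligned Brownian motion. Take $X_0\sim\mu$ and an independent Brownian motion $B$. Draw the $X^n$ conditionally independently from their conditional laws given starting point and Brownian motion. In the joint filtration, $B$ is a Brownian motion, and all $X^n$ are martingales which start in $X_0$ and are aligned with $B$.

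The following estimate gives both uniqueness and convergence of maximizing sequences.

\begin{proposition}\label{prop:stab}
Let $V:=V(\mu,\nu)<\infty$, $\eps>0$ and $t_1\in(0,1)$. There is a constant $C$ with the following property. Let $X^1,X^2\in\M(\mu,\nu)$ live on one filtered space, with $X_0^1=X_0^2$ and $dX^i=\sigma^i\,dB$, where $B$ is aligned with both. Then there is a stopping time $\tau_0\le t_1$ such that $\PP(\tau_0<t_1)\le\eps$ and
\[
\E\int_0^{\tau_0}|\sigma^1_t-\sigma^2_t|^2\,dt\le C\delta,\qquad\text{where }\ \delta:=V-\tfrac12\big(R(X^1)+R(X^2)\big).
\]
\end{proposition}

\begin{proof}
Write $\Delta:=X^1-X^2$, $\bar X:=\frac12(X^1+X^2)$, $\bar\sigma:=\frac12(\sigma^1+\sigma^2)$ and $\bar\ell:=\frac12(\ell(X^1)+\ell(X^2))$. Let $r_t:=\E[\int_t^1\bar\ell_s\,ds\,|\,\F_t]$. This is a non-negative c\`adl\`ag supermartingale with $\E[r_0]\le V$.

Let $\tau_0$ be the minimum of $t_1$ and the first time at which $r_t>L$, or $\Phi(X^i_t)\ge m$, or $\int_0^t|\sigma^i|^2\ge L$ for some $i$. By \eqref{eq:tight} and the maximal inequality for $r$, we can fix $m$ and $L$, independently of $X^1,X^2$, such that $\PP(\tau_0<t_1)\le\eps$. Below, constants depend only on $W,K_m,L,t_1$.

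\emph{Step 1: a competitor.} Let $\tau\le\tau_0$ be a stopping time. Either $\tau=0$ and $\Delta_\tau=0$, or both paths stay in $K_m$ up to time $\tau$. Put $h:=\theta^2|\Delta_\tau|^2$, where the constant $\theta>0$ is so small that $h<1-t_1$. Let $\beta$ be an independent real Brownian motion. Set $J=1$ if $\beta_1>0$ and $J=2$ otherwise. Define $Y$ in three pieces:
\begin{itemize}
\item $Y=\bar X$ on $[0,\tau]$;
\item $Y_{\tau+sh}=\bar X_\tau+\frac12\Delta_\tau\,\E[\operatorname{sgn}\beta_1|\beta_s]$ for $s\in[0,1]$, so that $Y_{\tau+h}=X^J_\tau$;
\item on $[\tau+h,1]$, $Y$ runs through $X^J|_{[\tau,1]}$ at constant speed.
\end{itemize}
Each piece is a martingale given the preceding ones, and $Y_1=X_1^J\sim\nu$. Thus $Y\in\M(\mu,\nu)$.

\emph{Step 2: its reward.} With $W^i:=W(X^i)$ we have
\[
\bar\ell=\tfrac12\tr\big((W^1+W^2)\bar\sigma\big)+\tfrac14\tr\big((W^1-W^2)(\sigma^1-\sigma^2)\big).
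\]
Since $W$ is $C^2$, inequality \eqref{eq:trace} shows that on the first piece
\[
\ell(Y)\ge\tr(W(\bar X)\bar\sigma)\ge\bar\ell-C|\Delta|^2|\bar\sigma|-C|\Delta|\,|\sigma^1-\sigma^2| .
\]
The second piece is a Bass martingale \cite{Ba} on a segment in $K_m$, and $\E[\beta_1\operatorname{sgn}\beta_1]>0$. Its reward given $\F_\tau$ is therefore at least $c\sqrt h\,|\Delta_\tau|=c\theta|\Delta_\tau|^2$, with $c>0$ independent of $\theta$. The reward of the third piece given $\F_\tau$ equals
\[
\sqrt{1-\tfrac h{1-\tau}}\;r_\tau\ge r_\tau-\tfrac{h}{1-t_1}\,r_\tau .
\]
As $\E[\int_0^\tau\bar\ell\,dt+r_\tau]=V-\delta$ and $R(Y)\le V$, we obtain
\begin{equation}\label{eq:gain}
c\theta\,\E|\Delta_\tau|^2-\frac{\theta^2}{1-t_1}\E\big[|\Delta_\tau|^2r_\tau\big]
\le\delta+C\,\E\int_0^\tau\big(|\Delta|^2|\bar\sigma|+|\Delta|\,|\sigma^1-\sigma^2|\big)\,dt .
\end{equation}

\emph{Step 3: absorbing the errors.} The process $r$ may jump above $L$ at time $\tau$. To deal with this, let $A_t:=\sup_{s\le t}|\Delta_s|^2$, which is continuous and increasing with $A_0=0$. We use the supermartingale property of $r$, the bound $r\le L$ on $[0,\tau)$, and Doob's inequality:
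\[
\E\big[|\Delta_\tau|^2r_\tau\big]\le\E\int_0^\tau r_\tau\,dA_t\le\E\int_0^\tau r_t\,dA_t\le L\,\E[A_\tau]\le4L\,\E|\Delta_\tau|^2 .
\]
Fix $\theta$ so small that the left side of \eqref{eq:gain} is at least $\frac12c\theta\,\E|\Delta_\tau|^2$. By It\^o's isometry, $\E\int_0^\tau|\sigma^1-\sigma^2|^2dt=\E|\Delta_\tau|^2$. Young's inequality then gives
\[
\E|\Delta_\tau|^2\le C\delta+C\,\E\int_0^\tau|\Delta_t|^2\,dG_t,\qquad G_t:=\int_0^t(1+|\bar\sigma_s|)\,ds .
\]
Apply this to $\tau_u:=\tau_0\wedge\inf\{t:G_t\ge u\}$. The bounded function $f(u):=\E|\Delta_{\tau_u}|^2$ satisfies $f(u)\le C\delta+C\int_0^uf$. Since $G_{\tau_0}\le1+\sqrt L$, Gronwall's lemma yields $\E|\Delta_{\tau_0}|^2\le C\delta$. One more application of It\^o's isometry finishes the proof.
\end{proof}

\begin{lemma}\label{lem:exist}
If $\{\rho(X):X\in\M(\mu,\nu)\}$ is uniformly integrable, then $V(\mu,\nu)$ is finite and attained.
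\end{lemma}

\begin{proof}
Finiteness is clear. Couple a maximizing sequence as above, so that $dX^n=\sigma^n\,dB$. By Proposition \ref{prop:stab}, for every $t_1<1$ the sequence $\sigma^n$ is Cauchy in probability in $L^2([0,t_1])$. Let $\sigma$ be the limit and $X:=X_0+\int\sigma\,dB$ on $[0,1)$. Then $X^n\to X$ in probability, uniformly on each $[0,t_1]$.

All $X^n_t$ have laws $\le_c\nu$, so they are uniformly integrable. Hence $X$ is a uniformly integrable martingale, and its limit $X_1$ has a law $\kappa\le_c\nu$. As $\kappa(\Phi)\le\nu(\Phi)$, we have $\kappa\in\cP_1(D)$ and $X\in\M(\mu,\kappa)$. Moreover $B$ is aligned with $X$, and $\int_0^{t_1}\ell_t(X^n)\,dt\to\int_0^{t_1}\ell_t(X)\,dt$ in probability.

On the event in \eqref{eq:tight} we have $\int_{t_1}^1\ell_t(X^n)\,dt\le C\sqrt{L(1-t_1)}$, where $C$ depends only on $W$ and $K_m$. It follows that $\rho(X^n)\to\rho(X)$ in probability. By uniform integrability $R(X)=V(\mu,\nu)$, so $V(\mu,\kappa)\ge V(\mu,\nu)$. Now \eqref{eq:pyth} forces $V(\kappa,\nu)=0$, and $\kappa=\nu$ by \ref{F2}.
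\end{proof}

It remains to verify uniform integrability in the two cases of the theorem.

\begin{lemma}\label{lem:UI}
If $V(\delta_{b(\nu)},\nu)<\infty$, then $\{\rho(X):X\in\M(\mu,\nu)\}$ is uniformly integrable.
\end{lemma}

\begin{proof}
For $\eta\in\cP_1(D)$ put $\bar V(\eta):=V(\delta_{b(\eta)},\eta)$. Extend $\bar V$ to finite measures by positive homogeneity. By \eqref{eq:pyth} we have $V(\mu,\nu)\le\bar V(\nu)$. Mixing two martingales therefore gives $\bar V(\eta)+\bar V(\eta')\le\bar V(\eta+\eta')$.

\emph{Step 1: if probabilities $\nu_n\ll\nu$ converge to $\nu$ in the Wasserstein distance $\mathcal W_1$, then $\liminf\bar V(\nu_n)\ge\bar V(\nu)$.}
Translate so that $b(\nu)=0$, and work in the linear span of $\supp\nu$, which we may assume is not $\{0\}$. Let $\tilde\nu_n$ be $\nu_n$ translated by $-b(\nu_n)$. Take $X\in\M(\delta_0,\nu)$, let $\tau$ be its exit time from $K_m$, and let $\theta\in(0,1)$. We claim that $\law(\theta X_\tau)\le_c\tilde\nu_n$ for large $n$.

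The support $Q$ of $\law(\theta X_\tau)$ is a compact subset of the interior of the convex hull of $\supp\nu$. Hence
\[
c:=\min_{y\in Q,\ |e|=1}\int\big(e\cdot(z-y)\big)^+\nu(dz)>0 .
\]
It suffices to test convex functions $f\ge f(0)=0$. We may replace $f$ by the supremum of $0$ and of its supporting affine functions at points of $Q$. Indeed, this does not change $f$ on $Q$ and does not increase it elsewhere. If $p$ is the slope of such an affine function at $y\in Q$, then $f(z)\ge(p\cdot(z-y))^+$, so $c|p|\le\nu(f)$. Thus $f$ is Lipschitz with constant $\nu(f)/c$. As soon as $\mathcal W_1(\nu,\tilde\nu_n)\le c(1-\theta)$, we get
\[
\E f(\theta X_\tau)\le\theta\,\E f(X_\tau)\le\theta\,\nu(f)\le\tilde\nu_n(f),
\]
which proves the claim.

By \eqref{eq:pyth}, $\bar V(\nu_n)\ge R\big(b(\nu_n)+\theta X_{\cdot\wedge\tau}\big)$ for large $n$. Let $n\to\infty$, then $\theta\to1$, then $m\to\infty$. Fatou's lemma gives $\liminf\bar V(\nu_n)\ge R(X)$.

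\emph{Step 2.} Let $\eta_n\le\nu$ with $\eta_n(D)\to0$. Step 1 applies to the normalizations of $\nu-\eta_n$. Hence $\bar V(\eta_n)\le\bar V(\nu)-\bar V(\nu-\eta_n)$ tends to $0$.

Now let $X\in\M(\mu,\nu)$ and $k>0$. Put $\zeta:=\inf\{t:\int_0^t\ell_s(X)\,ds\ge k\}$ and $\eta:=\PP(X_1\in\cdot\,,\ \zeta<1)$. Then $\eta\le\nu$ and $\eta(D)\le\bar V(\nu)/k$. On $\{\zeta<1\}$, the process $(X_{(\zeta+t)\wedge1})_{t\in[0,1]}$ is a martingale with terminal law $\eta$. Therefore $\E(\rho(X)-k)^+\le\bar V(\eta)$, and this tends to $0$ as $k\to\infty$, uniformly in $X$.
\end{proof}

\begin{lemma}\label{lem:UI1}
If $d=1$ and $V:=V(\mu,\nu)<\infty$, then $\{\rho(Y):Y\in\M(\mu,\nu)\}$ is uniformly integrable.
\end{lemma}

\begin{proof}
We may assume $V>0$. We use the potentials $U_\eta(y):=\int|z-y|\,\eta(dz)$. Their pointwise order is the convex order, and the maximum of two potentials with the same barycenter is again a potential.

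Let $\eps\in(0,V)$. Choose $X\in\M(\mu,\nu)$ and $m$ such that $X$, stopped on leaving the interval $K:=K_m$, has reward at least $V-\eps$. Let $\kappa$ be the terminal law of the stopped process. Then $U_\kappa=U_\mu$ off $K$, and $V(\kappa,\nu)\le\sqrt{2V\eps}$ by \eqref{eq:pyth}. We claim that every $Y\in\M(\mu,\nu)$ satisfies
\begin{equation}\label{eq:outside}
\E\int_0^1 1_{\{Y_t\notin K\}}\,\ell_t(Y)\,dt\le V(\kappa,\nu).
\end{equation}

Let $\eta_t:=\law(Y_t)$, and let $\eta_t'$ have potential $\max(U_{\eta_t},U_\kappa)$. The measures $\eta'_t$ increase in convex order from $\kappa$ to $\nu$. Off $K$, the potentials of $\eta_t'$ and $\eta_t$ agree, and hence so do the measures.

Fix $s<t$ and put $\zeta:=t\wedge\inf\{u\ge s:Y_u\in K\}$. Start a martingale at time $s$ with law $\eta'_s$. If it starts in $K$, it stays constant. Otherwise it evolves as $Y_{\cdot\wedge\zeta}$. Its law $\eta''$ at time $t$ satisfies
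\[
U_{\eta''}(y)-U_{\eta'_s}(y)=\E\big[|Y_\zeta-y|-|Y_s-y|\big].
\]
For $y\in K$ the right side vanishes, because the path does not cross $y$ between $s$ and $\zeta$. For $y\notin K$ it is at most $U_{\eta_t}(y)-U_{\eta_s}(y)=U_{\eta'_t}(y)-U_{\eta'_s}(y)$. Thus $\eta''\le_c\eta_t'$, and
\[
\E\int_s^\zeta\ell_u(Y)\,du\le\sqrt{t-s}\;V(\eta'_s,\eta'_t).
\]
Sum over a partition of $[0,1]$. By the Cauchy--Schwarz inequality and \eqref{eq:pyth}, the right sides add up to at most $V(\kappa,\nu)$. As the mesh tends to zero, continuity of $Y$ and Fatou's lemma give \eqref{eq:outside}.

On the other hand, Tanaka's formula and the occupation formula show that
\[
\E\Big(\int_0^11_{\{Y_t\in K\}}\,\ell_t(Y)\,dt\Big)^2\le\max_KW^2\int_K(U_\nu-U_\mu)\,dy .
\]
So, uniformly in $Y$, the variable $\rho(Y)$ is the sum of a term bounded in $L^2$ and a term of mean at most $\sqrt{2V\eps}$. Since $\eps$ was arbitrary, the lemma follows.
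\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V(\mu,\nu)<\infty$. Couple two optimizers as above. Proposition \ref{prop:stab} with $\delta=0$ shows that they are indistinguishable, so they have the same law.

Apply this to two conditionally independent copies of an optimizer $X$, given $X_0$ and an aligned $B$. We find that $X$ is a function of $(X_0,B)$. This function is adapted, since the increments of $B$ after time $t$ are independent of $\F_t$.

For $t<1$, the rescaled restriction $X|_{[t,1]}$ is optimal from $\law(X_t)$ to $\nu$, for otherwise concatenation would improve $X$. The value of this problem is finite by \eqref{eq:pyth}. So the restriction is a function of $X_t$ and the later increments of $B$. This proves the Markov property.

Let $V(\mu,\nu)=\infty$. Mixing martingales of reward at least $4^n$ with weights $2^{-n}$ gives an optimizer. Running it on $[0,h]$ and keeping it constant afterwards gives a different optimizer for every $h\in(0,1)$.

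This proves (i), and also (iii) in the case of an infinite value. The remaining assertions follow from Lemmas \ref{lem:exist}, \ref{lem:UI} and \ref{lem:UI1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $X_0\sim\mu$ and Brownian motions $B^1,\dots,B^k$ be independent, and work in the filtration they generate. By Theorem \ref{thm:main}(i), the pair $(X_0,B^j)$ determines a copy $(X^j,\sigma^j,g^j,Z^j)$ of $(X,\sigma,g,Z)$. Indices are taken modulo $k$.

Fix $t$. Let $\tau$ be the minimum of $t$ and the first time at which some $\Phi(X^j_s)$ or $\int_0^s|\sigma^j|^2$ is at least $m$. For an event $A\in\F_\tau$ put
\[
N^j_s:=\E\big[1_A(X^{j+1}_\tau-X^j_\tau)\,\big|\,\F_s\big],\qquad d\langle N^j,B^j\rangle_s=:n^j_s\,ds .
\]
The $N^j$ are bounded continuous martingales with absolutely continuous quadratic variation. They vanish on $\{\tau=0\}$, and their sum is zero.

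For small $\eps>0$ consider the following martingale. It starts in $X_0$, picks $j$ uniformly, jumps to $X_0+\eps N_0^j$, and follows $X^j+\eps N^j$ up to time $\tau$. There it jumps to $X^{j+1}_\tau$ with probability $\eps1_A$, and to $X^j_\tau$ otherwise. It then follows the chosen copy. The final index is uniform and independent of $\F_1$, so the terminal law is $\nu$. By \ref{F4}, \eqref{eq:trace} and optimality of $X$,
\[
\sum_j\E\int_0^\tau\Big(\tr\big(W(X^j+\eps N^j)(\sigma^j+\eps n^j)\big)-\tr\big(W(X^j)\sigma^j\big)\Big)ds\le0 .
\]
Divide by $\eps$ and let $\eps\to0$. Dominated convergence and integration by parts give
\[
0\ge\sum_j\E\int_0^\tau\big(\tr(W(X^j)n^j)+N^j\cdot g^j\big)\,ds=\sum_j\E\big[N^j_\tau\cdot Z^j_\tau\big].
\]
Since $A$ and $m$ are arbitrary, $\sum_jZ^j_t\cdot(X^{j+1}_t-X^j_t)\le0$ almost surely. By continuity this holds for all $t$ simultaneously.

Given $X_0=x$, the $k$ copies are i.i.d. Hence for $\mu$-a.e.\ $x$ and all $t$, the support of the conditional law of $(Z_t,X_t)$ is cyclically monotone. By Rockafellar's theorem \cite[Theorem 24.8]{Ro}, it lies in the subdifferential of a convex function.
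\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:CN}]
As in \cite{CLM,BPR}, Bayes' rule shows that $Y=T(X)$ is a $\hat\PP$-martingale with marginals $S(\mu),S(\nu)$. It also shows that $S$ is an involution and that $d\PP/d\hat\PP=b_1Y^1_1$. By It\^o's formula, $d\langle X\rangle=DT(Y)\,d\langle Y\rangle\,DT(Y)^\top$. Indicating the weight by a superscript, this gives $\ell^{W^*}_t(Y)=Y^1_t\,\ell^W_t(X)$. Therefore
\[
R^W(X)=b_1\hat\E\Big[Y^1_1\int_0^1\ell^W_t(X)\,dt\Big]=b_1\hat\E\int_0^1Y^1_t\,\ell^W_t(X)\,dt=b_1R^{W^*}(Y).\qedhere
\]
\end{proof}

\section{Geometric stretched Brownian motion}\label{sec:g}

\subsection{The optimal integrability condition}

Let $D=\R^d_{++}$. Fix $\Gamma\in GL_d(\R)$, the volatility matrix of a reference Black--Scholes model. For the weight $W(x)=\Gamma^\top\diag(1/x_1,\dots,1/x_d)$, problem \eqref{eq:V} becomes
\begin{equation}\label{eq:g}
V^{\gSBM}(\mu,\nu):=\sup\Big\{\E\int_0^1\tr(\Gamma^\top\varsigma_t)\,dt:\ dX_t=\diag(X_t)\,\varsigma_t\,dB_t,\ X_0\sim\mu,\ X_1\sim\nu\Big\}.
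\end{equation}
We write $V^{\SBM}$ for the value of \eqref{eq:V} with $W=I$, and $\gamma_1$ for the standard Gaussian law on $\R$. For $\eta\in\cP_1(\R_{++})$, the maximal covariance $\MCov(\eta,\gamma_1)\in[0,\infty]$ is the integral of the product of the two quantile functions. Finally, put
\[
c_i(x,y):=\sqrt{2\log^+(x_i/y_i)} .
\]

\begin{theorem}\label{thm:g}
Let $\mu\le_c\nu$ in $\cP_1(\R^d_{++})$.
\begin{enumerate}[label=(\roman*)]
\item $V^{\gSBM}(\mu,\nu)<\infty$ if and only if $\sup\{\int\sum_ic_i\,d\pi:\pi\in\M_{\{0,1\}}(\mu,\nu)\}<\infty$.
\item Problem \eqref{eq:g} has a unique optimizer for every initial law $\mu\le_c\nu$ if and only if
\begin{equation}\label{eq:sharp}
\int\sqrt{\log^+(1/y_i)}\;\nu(dy)<\infty\qquad\text{for }i=1,\dots,d .
\end{equation}
This optimizer is Markov and has the structure described in Theorem \ref{thm:structure}.
\item Let $d=1$ and $\Gamma=1$. Then, with values in $[0,\infty]$,
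\[
V^{\gSBM}(\mu,\nu)=\sup_{\pi\in\M_{\{0,1\}}(\mu,\nu)}\int x\MCov(S(\pi_x),\gamma_1)\,\mu(dx)=b(\mu)V^{\SBM}(S(\mu),S(\nu)).
\]
There is a unique optimizer if and only if this value is finite. In that case it is the CN-transformation of the unique optimizer for $V^{\SBM}(S(\mu),S(\nu))$.
\end{enumerate}
\end{theorem}

\begin{remark}
If the functions $\log y_i$ are $\nu$-integrable, It\^o's formula shows that $\E\int_0^1|\varsigma_t|^2dt$ depends only on the marginals. Then gSBM is also the unique minimizer of $\E\int_0^1|\varsigma_t-\Gamma|^2dt$. For $d=1$ this is the projection property found in \cite{BPR,BLO}.

Part (iii) covers pairs which violate \eqref{eq:sharp}. For example, let $\nu$ be the time-one law of a standard geometric Brownian motion started in an arbitrary $\mu\in\cP_1(\R_{++})$. Expected local times depend only on the marginals. So $\E\int_0^1\varsigma_t^2\,dt=1$ for all $X\in\M(\mu,\nu)$, and the value is $1$.
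\end{remark}

\subsection{Proofs}

Define the volatilities $s^i\ge0$ of the returns by $d\langle\log X^i\rangle_t=(s^i_t)^2dt$. For $\Gamma=I$, the quantity $\ell$ is the trace norm of $\varsigma$, whose rows have lengths $s^i$. Hence
\begin{equation}\label{eq:rows}
\max_is^i_t\le\ell_t(X)\le\sum_is^i_t .
\end{equation}
For general $\Gamma$ the same bounds hold up to constant factors. The next lemma refines the Girsanov argument of \cite{BPR,BLO}.

\begin{lemma}\label{lem:log}
Fix $i\in\{1,\dots,d\}$.
\begin{enumerate}[label=(\alph*)]
\item Every $X\in\M(\mu,\nu)$ satisfies $\E\int_0^1s^i_t\,dt\le\E[c_i(X_0,X_1)]+2$.
\item For every $\pi\in\M_{\{0,1\}}(\mu,\nu)$ there is $X\in\M(\mu,\nu)$ such that $(X_0,X_1)\sim\pi$ and $\E\int_0^1s^i_t\,dt\ge\int c_i\,d\pi-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we write $\Lambda:=X^i_0/X^i_1$ and $c_i=c_i(X_0,X_1)=\sqrt{2\log^+\Lambda}$. Let $\phi$ be the density of $\gamma_1$.

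(a) Write $dX^i=X^is^i\,d\beta$ for a Brownian motion $\beta$, on an extension of the space if necessary. Let $\hat\PP:=\Lambda^{-1}\PP$. By Girsanov's theorem, $G:=\int_0^1s^i_t\,dt-\beta_1$ is standard Gaussian and independent of $\F_0$ under $\hat\PP$. Clearly $\E[G]=\E\int_0^1s^i_t\,dt$. For $u>0$,
\[
\PP(G>c_i+u)=\hat\E[\Lambda;\,G>c_i+u]\le\hat\E\big[e^{(G-u)^2/2};\,G>u\big]=\phi(u)/u .
\]
Hence $\E(G-c_i)^+\le1+\int_1^\infty\phi(u)\,du\le2$.

(b) Under a probability $\hat\PP$, take $X_0\sim\mu$ and an independent planar Brownian motion $(\hat\beta,\hat\beta')$. Put $G:=\hat\beta_1$. Choose $X_1$ as a function of $(X_0,G,\hat\beta'_1)$ such that, given $X_0=x$, its law is $(y_i/x_i)\,\pi_x(dy)$ and $\Lambda$ is a non-decreasing function of $G$. Under $\PP:=\Lambda\hat\PP$ we have $(X_0,X_1)\sim\pi$.

Let $X_t:=\E[X_1|\F_t]$ in the filtration generated by $X_0,\hat\beta,\hat\beta'$. By Bayes' rule and martingale representation, $X\in\M(\mu,\nu)$. The density process of $\PP$ with respect to $\hat\PP$ is $X^i_0/X^i_t$. So under $\PP$, the process $\hat\beta$ is a Brownian motion with a drift bounded by $s^i$.

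By Chebyshev's inequality for monotone functions, $\E[G^-]=\hat\E[\Lambda G^-]\le\hat\E[G^-]\le1$. In particular $\E[G]$ is well defined, and $\E[G]\le\E\int_0^1s^i_t\,dt$. Monotonicity and $\hat\E[\Lambda|X_0]=1$ also give
\[
\Lambda\le\frac1{\gamma_1([G,\infty))}\le\frac1{\phi(G^++1)}\le e^{(G^++2)^2/2}.
\]
Thus $c_i\le G^++2$, and $\E[c_i]\le\E[G]+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}]
Part (i) follows from \eqref{eq:rows} and Lemma \ref{lem:log}. In particular, $V^{\gSBM}(\delta_{b(\nu)},\nu)<\infty$ is equivalent to \eqref{eq:sharp}. So (ii) follows from Theorem \ref{thm:main}(i) and (ii).

For (iii), let $X\in\M(\mu,\nu)$ and $\pi:=\law(X_0,X_1)$. In the proof of Lemma \ref{lem:log}(a), under $\hat\PP$ and given $X_0=x$, we have $\Lambda/x\sim S(\pi_x)$ and $G\sim\gamma_1$. The rearrangement inequality gives
\[
R(X)=\hat\E[\Lambda G]\le\int x\MCov(S(\pi_x),\gamma_1)\,\mu(dx).
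\]
In the construction of Lemma \ref{lem:log}(b), the variables $\Lambda$ and $G$ are comonotone given $X_0$. There $R(X)\ge\hat\E[\Lambda G]$, and the latter equals the right side above. This proves the first identity. The second identity and the remaining assertions follow from Proposition \ref{prop:CN}, where $|W^*|=1$, and from Theorem \ref{thm:main}(i) and (iii).
\end{proof}

\section{A finite value which is not attained}\label{sec:ex}

\begin{theorem}\label{thm:ex}
Let $d\ge2$ and $\Gamma=I$. There are probabilities $\mu\le_c\nu$ on $\R^d_{++}$ with bounded supports such that $V^{\gSBM}(\mu,\nu)$ is finite and is not attained.
\end{theorem}

We construct marginals whose martingale couplings are described by sequences $p_j\ge0$ with $\sum p_j\le1$. The best reward for a given sequence is close to $\sum(1-1/j)p_j$, so that it always pays to move the budget further out. This is possible because, in the plane, a perturbation of a coupling can escape to the boundary through smaller and smaller masses. A closely related planar phenomenon, the dependence of Jensen gaps on the coupling, was discovered in \cite{BHP}.

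It suffices to treat $d=2$, since further coordinates can be kept constant. We work with finite measures, as normalization only rescales all rewards.

\subsection{The marginals}

Let $j_0$ be a large integer. All constants below are independent of $j_0$. For $j\ge j_0$ put $k_j:=j^8$, and define $\lambda_j$ by
\[
k_j\sqrt{2\lambda_j}=2^{j+1}(1-1/j).
\]
For $n\ge2j_0$ define
\begin{gather*}
h_{2j_0}:=4^{-j_0},\qquad h_{2j+1}:=e^{-k_j\lambda_j}h_{2j},\qquad h_{2j+2}:=h_{2j+1}/3,\qquad
\eps_{2j}:=8^{-j},\qquad\eps_{2j+1}:=2\cdot8^{-j},\\
w_n:=1-2^{-n},\qquad H_n:=w_n-\eps_n(w_n-h_n).
\end{gather*}
For large $j_0$, each of the sequences $-h_n$, $H_n$, $w_n$ is increasing with strictly decreasing increments. Consider the nested trapezoids
\[
Q_n:=\{x\in\R^2:\ h_n\le x_2\le H_n,\ \ x_2+|x_1-2|\le w_n\}\subseteq[1,3]\times(0,1].
\]
The bottom edge, the top edge and the two slanted edges of $Q_n$ have lengths
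\[
e^{\rm b}_n=2(w_n-h_n)=2-O(2^{-n}),\qquad e^{\rm t}_n=\eps_ne^{\rm b}_n,\qquad e^{\rm s}_n=(e^{\rm b}_n-e^{\rm t}_n)/\sqrt2 .
\]
\emph{Ring $n$} is the region between $\partial Q_n$ and $\partial Q_{n+1}$. It consists of four \emph{cells}. Each cell is a trapezoid spanned by an inner edge of $Q_n$ and the parallel outer edge of $Q_{n+1}$. We orient all edges counterclockwise.

Consider a cell with inner length $e$ and outer length $e'$. Its first diagonal joins the inner tail to the outer head, and its second diagonal is the other one. Let $z$ be their crossing point. Each diagonal carries a unique two-point law on its endpoints with barycenter $z$. Every law on the four vertices with barycenter $z$ is a mixture of these two.

Suppose we move mass $m(1/e+1/e')$ from the first diagonal law to the second. This moves mass $m/e$ from the tail to the head of the inner edge, and mass $m/e'$ from the head to the tail of the outer edge. We call $m$ the \emph{shift}.

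To each cell we assign an interval $I\ni0$ according to the table.
\[
\begin{array}{c|ccc}
 &\text{bottom cell}&\text{top cell}&\text{slanted cells}\\ \hline
\text{ring }2j&[0,2^{-j}]&[-2^{-j}\eps_{2j},\,2^{-j}\eps_{2j}]&[-2^{-j},2^{-j}]\\
\text{ring }2j+1&[0,2^{-j-1}]&\{0\}&[-2^{-j},2^{-j}]
\end{array}
\]
We give $\mu$ an atom of mass $|I|(1/e+1/e')=O(2^{-j})$ at the crossing point. The \emph{base coupling} distributes this atom over the two diagonal laws in such a way that the possible shifts are exactly the elements of $I$. In particular, in bottom cells it uses only the first diagonal.

In the bottom cell of ring $2j$ we add \emph{relays}. Let $z_0$ be the crossing point. For $1\le r\le k_j$, let $z_r$ be the point of the second diagonal at height $e^{-r\lambda_j}h_{2j}$. Then $z_1$ lies below $z_0$, and $z_{k_j}$ is a lower vertex of the cell. At each of $z_1,\dots,z_{k_j-1}$ we give $\mu$ an atom of mass $2^{1-j}$, which the base coupling leaves in place.

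Let $\nu$ be the second marginal of the base coupling. Rings $2j$ and $2j+1$ together carry $\mu$-mass $O(j^82^{-j})$.

\subsection{Proofs}

\begin{lemma}\label{lem:simplex}
Every $\pi\in\M_{\{0,1\}}(\mu,\nu)$ keeps each atom of $\mu$ in its cell, and its contribution from each cell to the four vertices is described by a shift. Let $2^{-j}p_j$ be the shift in the bottom cell of ring $2j$. Then $p_j\ge0$ and $\sum_jp_j\le1$, and the shifts in the rings $n<2N$ are determined by $(p_j)_{j<N}$. Conversely, every such sequence $p$ arises from a martingale coupling.
\end{lemma}

\begin{proof}
Let $f_1,f_2,f_3$ be the piecewise affine functions with $f_1(-h_n)=f_2(H_n)=f_3(w_n)=n$, continued by the constant $2j_0$ to the left. They are convex, with strictly increasing slopes. The convex function
\[
f(x):=\max\{f_1(-x_2),\,f_2(x_2),\,f_3(x_2+|x_1-2|)\}
\]
equals $n$ on $\partial Q_n$. Each cell is exactly the contact set of $f$ with one of its supporting affine functions. The function $f$ is integrable for $\mu$ and $\nu$, and the base coupling shows that $\mu(f)=\nu(f)$. Hence any martingale coupling gives equality in Jensen's inequality for $f$. The atoms of $\mu$ lie in the interiors of cells, so they stay in their cells.

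Each relay can therefore be reached only from its own cell, and it receives its own mass. Thus the contribution of a cell to its vertices has the mass and barycenter of the atom at the crossing point. So it is given by a shift $m^i_n\in I$, where $n$ is the ring and $i$ the edge. Put $m^i_{2j_0-1}:=0$.

Relative to the base coupling, the net mass moved along edge $i$ of $Q_n$ is $(m^i_n-m^i_{n-1})/e^i_n$. The masses at the vertices of $Q_n$ are preserved if and only if this number does not depend on $i$. Equivalently, for all $n$ and both slanted cells,
\begin{equation}\label{eq:balance}
m^{\rm t}_n-m^{\rm t}_{n-1}=\eps_n(m^{\rm b}_n-m^{\rm b}_{n-1}),\qquad m^{\rm s}_n=(m^{\rm b}_n-m^{\rm t}_n)/\sqrt2 .
\end{equation}
We have $m^{\rm t}_n=0$ for odd $n$, and $\eps_{2j+1}=2\eps_{2j}$. So the first equation amounts to
\[
m^{\rm t}_{2j}=\eps_{2j}(m^{\rm b}_{2j}-m^{\rm b}_{2j-1}),\qquad 2m^{\rm b}_{2j+1}=m^{\rm b}_{2j}+m^{\rm b}_{2j-1}.
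\]
The last recursion gives $2^{j+1}m^{\rm b}_{2j+1}=\sum_{r\le j}p_r$. The intervals for the bottom cells now yield $p_j\ge0$ and $\sum p_j\le1$. All other shifts are determined by these formulas.

Conversely, for any such $p$ the formulas define shifts which satisfy \eqref{eq:balance} and lie in the intervals of the table.
\end{proof}

Let $R_j(X)$ be the reward which $X$ collects from starting points in rings $2j$ and $2j+1$.

\begin{lemma}\label{lem:ring}
If $X\in\M(\mu,\nu)$ has parameter $p$, then $R_j(X)\le(1-1/j)p_j+Cj^{-4}$ for all $j$. For every $p$ as in Lemma \ref{lem:simplex} and every $j$, there is $X\in\M(\mu,\nu)$ with parameter $p$ and $R_j(X)\ge(1-1/j)p_j-Cj^{-4}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:rows} and Lemma \ref{lem:log} conditionally on the starting point lying in the two rings. Since $c_1$ is bounded and the mass is $O(j^82^{-j})$, it suffices to prove both bounds for the integral of $c_2$ over these rings. We write $k=k_j$ and $\lambda=\lambda_j$.

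\emph{Upper bound.} The numbers $k_j\lambda_j$ grow at least geometrically. So on the two rings
\[
c_2\le\sqrt{2\log(1/h_{2j+2})}\le C\sqrt{k\lambda}\le C2^jj^{-4}.
\]
Hence the mass which starts at crossing points contributes $O(j^{-4})$.

In the cell with the relays, put $\psi(z_r):=r\sqrt{2\lambda}$ for $0\le r\le k$, and $\psi:=0$ at the other three vertices. The relays cancel, and the cell sends mass $2^{-j}p_j/e^{\rm b}_{2j+1}$ to $z_k$. Therefore, integrating over starting points in this cell,
\[
\int(\psi(y)-\psi(x))\,d\pi=\frac{k\sqrt{2\lambda}\;2^{-j}p_j}{e^{\rm b}_{2j+1}}=(1-1/j)p_j+O(4^{-j}).
\]
For moves from $z_0$ we have $\psi(y)-\psi(x)\ge0$. For moves from a relay $z_r$ to $z_{r'}$ with $r'\ge r$ we have $c_2=\sqrt{2(r'-r)\lambda}\le\psi(y)-\psi(x)$.

Any other move from a relay goes upwards, or goes to the lower vertex $v\ne z_k$. An upward move multiplies the height by at least $e^\lambda$, so its conditional probability is at most $e^{-\lambda}$. For a move to $v$, consider the affine function which vanishes on the slanted side of the cell through $z_k$ and equals $1$ at $v$. It is non-negative on the cell. It is at most $1$ at the upper end of the second diagonal, and hence at most $e^{-\lambda}$ at each relay. So this move also has conditional probability at most $e^{-\lambda}$.

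For these exceptional moves, $c_2-\psi(y)+\psi(x)\le2k\sqrt{2\lambda}\le2^{j+2}$. Their total contribution is $O(ke^{-\lambda})=O(j^{-4})$. This proves the upper bound.

\emph{Lower bound.} The shift $2^{-j}p_j$ assigns a mass $q\le2^{1-j}$ at $z_0$ to the second diagonal. Split this mass between the upper end of that diagonal and $z_1$. For $r=1,\dots,k-1$, let $q_r$ be the mass arriving at $z_r$. Take the same amount from the atom at $z_r$, and split it between the upper end and $z_{r+1}$. All splits preserve barycenters.

The net effect at the vertices is unchanged, and
\[
q\ge q_1\ge\dots\ge q_k=2^{-j}p_j/e^{\rm b}_{2j+1}\ge2^{-j-1}p_j .
\]
The resulting coupling satisfies $\int c_2\,d\pi\ge(k-1)\sqrt{2\lambda}\,2^{-j-1}p_j\ge(1-1/j)p_j-j^{-8}$ on this cell.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
By Lemmas \ref{lem:simplex} and \ref{lem:ring}, the value $V$ is at most $1+C\sum j^{-4}<\infty$. Suppose that $X$ is optimal, with parameter $p$.

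Fix $N\ge j_0$ and $J\ge N$. Define $p'$ by $p'_j:=p_j$ for $j<N$, by $p'_J:=1-\sum_{j<N}p_j$, and by $p'_j:=0$ otherwise. The sequences $p$ and $p'$ give the same shifts in the rings $n<2N$. We may therefore keep $X$ on those rings, and use on all other rings the martingale which Lemma \ref{lem:ring} provides for $p'$ and the index $J$. The result lies in $\M(\mu,\nu)$.

Compare its reward with $V=\sum_jR_j(X)$ and let $J\to\infty$. This gives
\[
1-\sum_{j<N}p_j\le\sum_{j\ge N}R_j(X)\le\sum_{j\ge N}p_j-\frac{p_N}N+C'N^{-3}.
\]
Thus $(1-\sum_jp_j)+p_N/N\le C'N^{-3}$ for every $N\ge j_0$. Both terms on the left are non-negative. Hence $\sum_jp_j=1$ and $p_N\le C'N^{-2}$. It follows that $1\le C'\sum_{N\ge j_0}N^{-2}$, which is false for large $j_0$.
\end{proof}

\end{document}
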